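# A law of large numbers for the history of the gel in the Marcus–Lushnikov process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Marcus–Lushnikov process of total mass $N$ with kernel $K(x,y)=(xy)^\alpha$, for $1/2<\alpha<\alpha_0\approx0.543$, after the gelation time. The largest particle then has mass close to $Ng(t)$, where $g(t)$ is the mass lost by Smoluchowski's equation. We prove a law of large numbers for the history of this particle. It grows by absorbing particles of mass of order $N^{2-2\alpha}$, whose mass-weighted distribution converges to an explicit chi-square law. We also find the distribution of the remaining particles on that scale, and show that the second largest has mass
$$\big(2\alpha(2\alpha-1)\,g'(t)\,g(t)^{-2\alpha}+o(1)\big)\,N^{2-2\alpha}\log N$$
at a typical time $t$. The proofs rest on a Lyapunov function for the particle system that controls all mass scales at once.

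## 1 Presentation of the problem

### 1.1 Introduction

Take finitely many particles with positive integer masses adding up to $N$. Let each pair, with masses $x$ and $y$, merge at rate $(xy)^\alpha/N$, where $1/2<\alpha<1$. Write $Nc_k^N(t)$ for the number of particles of mass $k$ at time $t$. As $N\to\infty$, these concentrations follow Smoluchowski's equation
$$\dot c_k=\frac12\sum_{i+j=k}(ij)^\alpha c_ic_j-k^\alpha c_k\sum_{j\ge1}j^\alpha c_j. \tag{1}$$
Its solutions lose mass after a finite time. The lost mass is called the gel.

The particle system loses no mass, so we can ask how its gel is put together. The historical tree of the largest particle consists of a trunk, to which smaller trees attach one after another. How large are they? And how large are the particles that have not yet been absorbed? Equation (1) does not answer these questions directly, because the masses involved tend to infinity with $N$. Our aim is to answer both.

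### 1.2 Related work

Jacquot [8] proved a law of large numbers for the historical trees of the particles. It holds while (1) has a strong solution in the sense of Norris [11], and so it stops at or before gelation. Andreis, König, Langhammer and Patterson [2] obtained a Gibbs representation of these trees, a conditional large deviation principle and a short-time law of large numbers. They leave the mesoscopic and macroscopic particles to future work.

For the kernel $xy$, the process started from unit masses is the random graph. Erdős and Rényi [3] showed that its second largest component is logarithmic in the supercritical phase. For kernels comparable to $x^ay+xy^a$, Fournier and Laurençot [6] proved that one particle carries the gel, following work of Aldous [1]. In these cases the gel absorbs small particles at a rate of order one.

For our kernel that rate tends to zero. Jeon [9] and Rezakhanlou [12] proved that, for each $b<1$, particles larger than $N^b$ acquire a positive fraction of the mass in bounded expected time. Hendriks, Ernst and Ziff [7] predicted a tail $k^{-\alpha-3/2}$ for (1) after gelation. Escobedo and Velázquez [5] constructed local solutions of the continuous equation with this tail. We know of no earlier limit theorem for the way this tail ends in the finite system.

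### 1.3 Our main results

**Assumptions.** The initial states are deterministic, $c_k^N(0)\to c_k(0)$ for each $k$, and $\sum_k kc_k(0)=1$. The function
$$d(\alpha)=\sum_{j\ge0}\Big(\frac1{j+\alpha}-\frac1{j+1}\Big)-\frac{\alpha}{1-\alpha}$$
is decreasing, and $d(1/2)=2\log2-1>0$. Let $\alpha_0\approx0.543$ be its zero. We assume throughout that
$$1/2<\alpha<\alpha_0 .$$

**The gel and the sol.** Lemmas 2.1 and 2.2 show that $c^N$ converges to a deterministic solution $c$ of (1), and that
$$g(t)=1-\sum_kkc_k(t)$$
increases to $1$. Set $T_{\rm gel}=\inf\{t:g(t)>0\}$. Let $G_t\ge Y_t$ be the two largest masses at time $t$. We call one particle of mass $G_t$ the *giant*, and the other particles the *sol*. The symbol $\sum'$ denotes a sum over the sol. Set
$$\beta=\alpha-\tfrac12,\qquad \ell=N^{2-2\alpha},\qquad n=N^{\alpha(2\alpha-1)}.$$

**The historical measure of the giant.** Let $\tau_i$ be the times at which the giant absorbs a particle, and let $x_i$ be the absorbed masses. Define
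$$\rho^N=\frac1N\sum_ix_i\,\delta_{(\tau_i,\;x_i/\ell)}.$$

**Theorem 1.1.** *The function $g$ is locally absolutely continuous on $(T_{\rm gel},\infty)$, and $J=g'$ is locally square integrable there. For $T_{\rm gel}<t_1<t_2<\infty$,*
$$\rho^N\longrightarrow g(t)^\alpha\sqrt{\frac{J(t)}{2\pi y}}\,\exp\Big(-\frac{g(t)^{2\alpha}y}{2J(t)}\Big)\,dt\,dy$$
*weakly on $[t_1,t_2]\times[0,\infty)$, in probability. The density is read as $0$ where $J(t)=0$.*

Thus a unit of mass that joins the gel at time $t$ arrives inside a particle of mass about $N^{2-2\alpha}J(t)g(t)^{-2\alpha}Z^2$, with $Z$ standard normal.

We say that $X^N_t\to x_t$ *in measure* if
$$\int_{t_1}^{t_2}\mathbb P(|X^N_t-x_t|>\varepsilon)\,dt\to0$$
for all $\varepsilon>0$ and $T_{\rm gel}<t_1<t_2<\infty$. This is convergence in probability at an independent uniform time.

**Theorem 1.2.** *For every bounded continuous $\chi$ on $[0,\infty)$, in measure,*
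$$\frac1n{\sum}'\Big(\frac x\ell\Big)^{1+\alpha}\chi\Big(\frac x\ell\Big)\longrightarrow\int_0^\infty\chi(y)\sqrt{\frac{J(t)}{2\pi y}}\exp\Big(-\frac{g(t)^{2\alpha}y}{2J(t)}\Big)dy.$$

In this weak sense, for $k$ of order $N^{2-2\alpha}$,
$$c^N_k(t)\approx\sqrt{\frac{J(t)}{2\pi}}\;k^{-\alpha-3/2}\exp\Big(-\frac{g(t)^{2\alpha}\,k}{2J(t)N^{2-2\alpha}}\Big).$$

**Theorem 1.3.** *In measure,*
$$\frac{Y_t}{N^{2-2\alpha}\log N}\longrightarrow\frac{2\alpha(2\alpha-1)J(t)}{g(t)^{2\alpha}}.$$

Since $g<1$ and $g\to1$, we have $J>0$ on a set of positive measure in every half-line. We do not prove that $J>0$ almost everywhere, and we make no claim at $T_{\rm gel}$ itself.

The range $\alpha_0\le\alpha<1$ is not covered. The assumption $\alpha<\alpha_0$ enters only through Lemma 3.2, but our proof cannot do without it.

### 1.4 Outline of the proofs

With a tail $k^{-\alpha-3/2}$, a particle of mass $x$ meets a comparable particle at rate $x^{\alpha-1/2}$. It meets the giant at rate $x^\alpha N^{\alpha-1}$. These rates balance at $x=\ell$.

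The difficulty is that this scale evolves much faster than $g$. Conservation of mass gives only time averages of the flux through it, while the limits above are nonlinear in the flux. We must therefore exclude oscillations of the flux on every scale between $1$ and $\ell$.

Section 2 expresses the flux through Laplace exponents, as in [10]. Section 3 constructs a Lyapunov function that compares the fluxes at all pairs of scales. It combines two classical ideas: relative entropy for conservation laws (Dafermos, DiPerna) and hole filling (Widman). Theorems 1.1 and 1.2 follow in Section 4, and Theorem 1.3 in Section 5. Two lemmas are proved in the Appendix.

## 2 Preliminary computations

### 2.1 Useful notation

For $q>0$ set $e_x(q)=1-e^{-qx}$ and $h_x=x^\alpha e_x$. To a state of the process we attach
$$\eta=\frac{G^\alpha}N,\qquad M_j=\frac1N{\sum}'x^j,\qquad J^N=\eta M_{1+\alpha},$$
$$u=\frac1N{\sum}'h_x,\qquad\varphi=\eta+u,\qquad F=\varphi^2-\eta^2,\qquad f(q)=\frac{F(q)}q,\qquad\Phi=\sup f .$$
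A sol particle of mass $x$ is absorbed at rate $\eta x^\alpha$. So $J^N$ is the mass flux into the giant, and $f(q)/2$ plays the role of the flux through masses of order $1/q$.

We have $u,\eta\le1$ and $0\le qu'\le u$. Hence
$$f(0)=2J^N,\qquad|qf'|\le f,\qquad f(q)\le3/q,\qquad u(q)\le\sqrt{\Phi q}. \tag{2}$$

### 2.2 The macroscopic limit

A solution of (1) means a continuous non-negative solution with $\sum_k kc_k\le1$. The following lemma is proved in the Appendix.

**Lemma 2.1.** *There is a unique solution $c$ starting from $c(0)$. For each $k$, $c_k^N\to c_k$ locally uniformly in time, in probability.*

Each partial sum $\sum_{k\le R}kc_k$ is non-increasing, so $g$ is non-decreasing. The next lemma adapts the usual gelation estimate [4, 6, 9].

**Lemma 2.2.** *For all $q>0$,*
$$\mathbb E\int_0^\infty J_t^N\,dt\le1,\qquad\mathbb E\int_0^\infty f_t(q)\,dt\le4. \tag{3}$$
*Moreover, $G_t/N\to g(t)$ in probability at each continuity point $t>0$ of $g$, and $g(t)\to1$ as $t\to\infty$.*

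*Proof of Lemma 2.2:* The drift of $G/N\le1$ is at least $J^N$. This gives the first bound.

Put $a_i=h_{x_i}(q)/N$ for every particle, including the giant. Since
$$e_x+e_y-e_{x+y}=e_xe_y,$$
the quantity $N^{-1}\sum_ie_{x_i}(q)\le q$ has drift $-\sum_{i<j}a_ia_j$. The giant has the largest $a_i$, so $2\sum_{i<j}a_ia_j\ge u(q)^2$. Thus $\mathbb E\int_0^\infty u_t(q)^2dt\le2q$. The second bound follows from $f\le u^2/q+2J^N$.

The sol particles with masses in $(z/2,z]$ carry a fraction at most $Cz^{1-\alpha}u(1/z)$ of the mass. Sum over dyadic $z$. The fraction carried by sol particles larger than $R$ then has norm at most $CR^{-\beta}$ in $L^2(dt\otimes\mathbb P)$.

Together with Lemma 2.1, this gives $G/N\to g$ in $L^2(dt\otimes\mathbb P)$ on bounded intervals, and $\int_0^\infty(1-g)^2dt<\infty$. The remaining claims follow by monotonicity. $\square$

### 2.3 The evolution of $u$

Define a linear operator $L$ on the span of the functions $e_x$ by $Le_x=h_x$. This span is closed under products, so it contains $F$.

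Suppose $2Y<G$, so that the next jump cannot change which particle is the giant. A merger within the sol changes $u$ by $-L(e_xe_y)/N$. An absorption changes it by $-h_x/N$. The drift of $u$ is therefore
$$-\frac12LF+\frac1{2N^2}{\sum}'y^{2\alpha}L(e_y^2). \tag{4}$$
The last term removes the pairs made of the same particle twice.

Since $h_z/z^2$ decreases in $z$, for $x\le y$ we have
$$h_{x+y}\le(1+3x/y)h_y,\qquad|L(e_xe_y)|\le h_x+3(x/y)h_y. \tag{5}$$

## 3 An estimate on all mass scales

### 3.1 Statement

Let $0<\theta\le\beta/32$, to be fixed in Lemma 3.4. Write $s=\theta+i\xi$, and set
$$\hat v(s)=\int_0^\infty v(q)q^{-s}\frac{dq}q,\qquad\|v\|_a^2=\int_{\mathbb R}|\hat v(s)|^2(1+|\xi|)^{2a}d\xi .$$
This norm is equivalent to the $H^a(\mathbb R)$ norm of $X\mapsto e^{-\theta X}v(e^X)$. From now on $v=f-f(0)$, and
$$D=\int_{\mathbb R}|s|^2|\hat v(s)|^2(1+|\xi|)^{\alpha-2}d\xi .$$

With constants depending on $\theta$, we have
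$$\int_0^\infty|f(q)-2J^N|^2q^{-2\theta}\frac{dq}q\le CD,\qquad\Phi^2\le C(1+D). \tag{6}$$
The first bound follows from Plancherel's theorem. For the second, $f\le3$ on $[1,\infty)$, so the first bound gives $f(0)\le3+CD^{1/2}$. For $q\le1$, use $f(q)\le e\int_q^{eq}f(p)\,dp/p$, which follows from (2).

**Proposition 3.1.** *Let $\theta$ be small enough, depending only on $\alpha$, and let $T_{\rm gel}<t_1<t_2<\infty$. Then the random variables $\int_{t_1}^{t_2}D_t\,dt$ are tight. Moreover, for some $c_0>0$, with probability tending to one,*
$$G_t\ge c_0N\quad\text{and}\quad Y_t\le N^{1-\beta/2}\qquad\text{for all }t\in[t_1,t_2]. \tag{7}$$

Set $Tf(q)=q^{\alpha-1}LF(q)$. The transform of $e_x(q)/q-x$ is $-\Gamma(-1-s)x^{1+s}$. The transform of $q^{\alpha-1}h_x(q)$ is $-\Gamma(\alpha-1-s)x^{1+s}$. By linearity,
$$\widehat{Tf}(s)=-s\,m(s)\hat v(s),\qquad m(s)=\frac{(1+s)\Gamma(\alpha-s)}{(1-\alpha+s)\Gamma(1-s)}. \tag{8}$$
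The next lemma is proved in the Appendix.

**Lemma 3.2.** *There are $c,C>0$ such that, for all small $\theta$ and all $\xi$,*
$$|m(s)|\le C(1+|\xi|)^{\alpha-1},\qquad\operatorname{Re}\big(\bar s\,m(s)\big)\ge c|s|^2(1+|\xi|)^{\alpha-2}.$$

In particular, uniformly in small $\theta$,
$$\|Tf\|_{-\alpha/2}\le CD^{1/2}. \tag{9}$$

### 3.2 A relative entropy between scales

For $p>0$ and $0<r<1$, write $q=rp$ and
$$\varphi_r(p)=\sqrt{(1-r)\eta^2+r\varphi(p)^2}.$$
This is the value that $\varphi(q)$ would take if $f(q)$ were equal to $f(p)$. Indeed,
$$\varphi(q)^2-\varphi_r(p)^2=q\,\big(f(q)-f(p)\big). \tag{10}$$

Let $B(a,b)=\frac13(a-b)^2(a+2b)$, so that $\partial_aB=a^2-b^2$ and $\partial_bB=-2b(a-b)$. Define
$$H(\eta,u)=\int_0^\infty\!\!\int_0^1B\big(\varphi(q),\varphi_r(p)\big)\,q^{\alpha-2}p^{-2\theta}\,\frac{dr}r\frac{dp}p,
\qquad S=\int_0^\infty u^2\varphi\;q^{\alpha-2-2\theta}\frac{dq}q .$$

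**Lemma 3.3.** *For $\eta\le1$ and $0\le u\le1$,*
$$H\le CS,\qquad S\le C(1+H),\qquad\eta|\partial_\eta H|\le CS .$$

*Proof of Lemma 3.3:* Put $w=\varphi_r(p)-\eta$. Then $w^2+2\eta w=r\big(u(p)^2+2\eta u(p)\big)$. Hence
$$ru(p)\le w\le\sqrt r\,u(p),\qquad w^2\varphi_r(p)\le2r^{3/2}u(p)^2\varphi(p),\qquad|\partial_\eta w|\le w/\varphi_r(p).$$
Since $B=\frac13(u(q)-w)^2(3\eta+u(q)+2w)$, we get $|\partial_\eta B|\le3\max(u(q),w)^2$. Both $B$ and $\eta|\partial_\eta B|/3$ are therefore at most
$$u(q)^2\varphi(q)+2r^{3/2}u(p)^2\varphi(p).$$
Integrate the first term over $p>q$. Integrate the second over $r$, using $\int_0^1r^\beta\,dr/r<\infty$. This proves the first and third bounds.

For the second bound, take $p\in[1,2]$ and $q<1$. If $u(q)\ge2w$, then $u(q)^2\varphi(q)\le12B$. Otherwise,
$$u(q)^2\varphi(q)\le8w^2\varphi_r(p)\le Cq^{3/2},$$
whose contribution to $S$ is bounded because $2\theta<\beta$. The contribution of $q\ge1$ is also bounded. $\square$

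By (10), the derivative of $H$ with respect to $u$ in a direction $\delta$ is
$$H'[\delta]=\iint\big(f(q)-f(p)\big)\Big(q^{\alpha-1}\delta(q)-2b_r(p)\,p^{\alpha-1}\delta(p)\Big)p^{-2\theta}\frac{dr}r\frac{dp}p, \tag{11}$$
where
$$b_r(p)=\frac{r^\alpha\varphi(p)}{\varphi(rp)+\varphi_r(p)}.$$
We have $\varphi_r\ge\sqrt r\,\varphi$. Also, each of $\varphi(p)$, $\varphi(rp)$ and $\varphi_r(p)$ has logarithmic derivative in $[0,1]$ with respect to $\log p$. Hence
$$0\le b_r\le r^\beta,\qquad|p\,b_r'(p)|\le r^\beta. \tag{12}$$

**Lemma 3.4.** *If $\theta$ is small enough, then $H'[-\frac12LF]\le-D$ in every state.*

*Proof of Lemma 3.4:* In this proof the constants do not depend on $\theta$. By (11), $H'[-\frac12LF]=-\frac12I_1+I_2$, where
$$I_1=\int_0^\infty Tf(q)\Big(\int_0^1\big(v(q)-v(q/r)\big)r^{2\theta}\frac{dr}r\Big)q^{-2\theta}\frac{dq}q,$$
$$I_2=\int_0^1\!\!\int_0^\infty Tf(p)\,b_r(p)\big(v(rp)-v(p)\big)p^{-2\theta}\frac{dp}p\frac{dr}r.$$
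These integrals converge absolutely. Indeed, $v$ is bounded, and $Tf(q)$ is $O(q^\alpha)$ at zero and $O(q^{\alpha-1})$ at infinity.

The inner integral in $I_1$ has transform
$$\Big(\frac1{2\theta}-\frac1{2\theta-s}\Big)\hat v=-\frac{s}{2\theta\bar s}\,\hat v.$$
So Plancherel's theorem, (8) and Lemma 3.2 give
$$I_1=\frac1{4\pi\theta}\int\operatorname{Re}\big(\bar s\,m(s)\big)|\hat v|^2d\xi\ge\frac c\theta D.$$

For $I_2$, note that $|r^s-1|\le C(1+|\log r|)\,|s|/(1+|\xi|)$. Hence
$$\|v(r\,\cdot)-v\|_{\alpha/2}\le C(1+|\log r|)D^{1/2}.$$
By (12), multiplication by $b_r$ has operator norm at most $Cr^\beta$ for both $\|\cdot\|_0$ and $\|\cdot\|_1$. By interpolation, the same holds for $\|\cdot\|_{\alpha/2}$. Using (9) and duality,
$$|I_2|\le CD\int_0^1r^\beta(1+|\log r|)\frac{dr}r\le CD.$$
The term $I_1$ dominates when $\theta$ is small. $\square$

We fix such a $\theta$ for the rest of the paper.

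### 3.3 The effect of the jumps

**Lemma 3.5.** *Suppose $2Y<G$. With $\eta$ held fixed across each jump, the drift of $H$ is at most*
$$-D+C\,\frac{Y^{\alpha+2\theta}}{G^\alpha}\big(\eta^3M_{2+\alpha}+\Phi^2\big).$$

*Proof of Lemma 3.5:* We expand $H$ to second order at each jump. The first term of (4) contributes at most $-D$, by Lemma 3.4.

**Step 1: the second term of (4).** By (11) and (12),
$$|H'[\delta]|\le C\Phi\int_0^\infty|\delta(q)|\,q^{\alpha-1-2\theta}\frac{dq}q.$$
By (5), $|L(e_y^2)|\le4h_y$. So this term contributes at most $C\Phi N^{-2}\sum'y^{1+2\alpha+2\theta}$.

**Step 2: the remainder for one jump.** The second derivative of $B(\varphi(q),\varphi_r(p))$ in the direction $\delta$ is
$$2\varphi(q)\delta(q)^2-4r\varphi(p)\delta(q)\delta(p)+\Big(2r\big(\varphi_r(p)-\varphi(q)\big)+\frac{2r^2\varphi(p)^2}{\varphi_r(p)}\Big)\delta(p)^2.$$
Since $\varphi_r(p)-\varphi(q)\le w\le\sqrt r\,\varphi(p)$, this is at most
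$$2\big(\varphi(q)+\sqrt r\,\varphi(p)\big)\delta(q)^2+6r^{3/2}\varphi(p)\delta(p)^2.$$

Set $\bar\varphi(q)=\eta+\sqrt{\Phi q}$, evaluated before the jump. By (2) and (5), $\varphi\le4\bar\varphi$ on the segment joining the old and new values of $u$. Also $\sqrt r\,\bar\varphi(p)\le\bar\varphi(q)$. The Taylor remainder is therefore at most
$$C\int_0^\infty\bar\varphi(q)\,\delta(q)^2q^{\alpha-2-2\theta}\frac{dq}q.$$

For $\delta=h_z$, this integral is at most $Cz^2\omega(z)$, where
$$\omega(z)=z^{\alpha+2\theta}\bar\varphi(1/z)$$
is increasing in $z$. By (5), a merger of masses $x\le y$ thus has remainder at most $CN^{-2}x^2\omega(y)$. The absorption of a mass $y$ has remainder at most $CN^{-2}y^2\omega(y)$.

**Step 3: summing over jumps.** We have $N^{-1}\sum'_{x\le y}x^{2+\alpha}\le Cy^2u(1/y)$. So the remainders, weighted by their rates, add up to at most
$$\frac C{N^2}{\sum}'y^{2+\alpha}\omega(y)\bar\varphi(1/y)\le\frac C{N^2}{\sum}'y^{2\alpha+2\theta}\big(\eta^2y^2+\Phi y\big).$$
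The right side also bounds the contribution of Step 1. It is at most
$$\frac{CY^{\alpha+2\theta}}N\big(\eta^2M_{2+\alpha}+\Phi M_{1+\alpha}\big).$$
Finally, $M_{1+\alpha}\le\Phi/(2\eta)$ and $N\eta=G^\alpha$. $\square$

### 3.4 Proof of Proposition 3.1

**Step 1: a Lyapunov function.** By Lemma 3.3, $\eta|\partial_\eta H|\le C(1+H)$. So for a large constant $A$, the quantity $(G/N)^{-A}(1+H)$ is non-increasing in $G$ when $u$ is fixed. Define
$$\Lambda=(G/N)^{-A}(1+H)+N^{-\beta/8}N^{2\alpha-2}M_2.$$

Fix a continuity point $t_0\in(T_{\rm gel},t_1)$ of $g$, and set $c_0=g(t_0)/2$. Consider a state with $G\ge c_0N$ and $\Lambda\le R$, where $R$ is fixed. The second term of $\Lambda$ gives $Y\le\sqrt R\,N^{1-15\beta/16}$. For large $N$ it follows that
$$2Y\le N^{1-\beta/2}<G,\qquad Y^{\alpha+2\theta}/G^\alpha\le CN^{-3\beta/16}.$$

The drift of $M_2$ is at most $M_{1+\alpha}^2-\eta M_{2+\alpha}$. Also $\eta^2\le N^{2\alpha-2}\le C\eta^2$. At an absorption we first change $u$ and then increase $G$; the second change does not increase $\Lambda$. By Lemma 3.5, the drift of $\Lambda$ is at most
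$$-D+CN^{-3\beta/16}\big(\eta^3M_{2+\alpha}+\Phi^2\big)+N^{-\beta/8}\big(C\Phi^2-\eta^3M_{2+\alpha}\big).$$
By (6), for large $N$ this is at most
$$1-D/2. \tag{13}$$

**Step 2: a starting time.** Set
$$\Xi=J^N+\int_0^1f(q)q^{\beta/2}\frac{dq}q.$$
By (2), $\sup_{q\le1}f(q)q^{\beta/2}\le C\Xi$. Since $u^2\varphi\le(qf)^{3/2}$ and $\beta-2\theta\ge3\beta/4$, we obtain $S\le C(1+\Xi^{3/2})$.

When $G\ge c_0N$, we also have $N^{2\alpha-2}M_2\le N^{\alpha-1}M_{1+\alpha}\le CJ^N$. In that case $\Lambda\le C(1+\Xi^{3/2})$.

By (3), there are deterministic times $t^N\in[t_0,t_1]$ with $\mathbb E\,\Xi_{t^N}\le C$. By Lemma 2.2, the event
$$E=\{G_{t_0}\ge c_0N,\ \Lambda_{t^N}\le R_0\}$$
therefore has probability as close to one as we wish, for large $R_0$ and $N$.

**Step 3: stopping.** Let $\tau$ be the first time after $t^N$ at which $\Lambda>R$. By (13),
$$\mathbb E\Big[1_E\Big(\Lambda_{\tau\wedge t_2}+\frac12\int_{t^N}^{\tau\wedge t_2}D_t\,dt\Big)\Big]\le R_0+t_2.$$
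In particular, $\mathbb P(E,\ \tau\le t_2)\le(R_0+t_2)/R$. On $E\cap\{\tau>t_2\}$, (7) holds by Step 1. Taking $R_0$ large and then $R$ large proves both assertions. $\square$

## 4 Proof of Theorems 1.1 and 1.2

### 4.1 Convergence of the flux

By Lemma 2.1 and $\alpha<1$, for each fixed $q>0$,
$$f_t(q)\longrightarrow\frac1q\Big(\sum_kh_k(q)c_k(t)\Big)^2$$
locally uniformly in $t$, in probability. Since $f\le3/q$, the average $\frac12\int_q^{eq}f_t(p)\,dp/p$ converges in $L^2(t_1,t_2)$, in probability, to a deterministic function $J_q$.

By (6), this average differs from $J^N_t$ by at most $Cq^\theta D_t^{1/2}$. Proposition 3.1 then gives
$$\|J_q-J_{q'}\|_{L^2(t_1,t_2)}\le C\big(q^\theta+q'^{\,\theta}\big).$$
So $J_q$ has a limit $J$ as $q\to0$, and
$$J^N\to J\quad\text{in }L^2(t_1,t_2),\text{ in probability}. \tag{14}$$

Up to the first failure of (7), the process $G_t/N-\int_{t_1}^tJ^N$ is a martingale. Its bracket is at most $N^{-\beta/2}\int J^N$. By (3), (14) and Lemma 2.2, $g(t)-g(t')=\int_{t'}^tJ$ at continuity points. By monotonicity, this holds at all points. This proves the first assertion of Theorem 1.1.

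### 4.2 Convergence of the sol

Write $y=x/\ell$ for the rescaled masses. Set
$$\kappa_t=(G_t/N)^\alpha,\qquad\gamma_t=\frac1n{\sum}'y^\alpha\delta_y,\qquad U_t(p)=\int e_y(p)\,\gamma_t(dy)=N^{1-\alpha}u_t(p/\ell).$$
The definition of $f$ becomes
$$U_t(p)^2+2\kappa_tU_t(p)=p\,f_t(p/\ell).$$

By (6), for $0<a<b<\infty$,
$$\int_a^b|f_t(p/\ell)-2J^N_t|^2dp\le C\ell^{-2\theta}D_t.$$
Combine this with Proposition 3.1, (14) and the monotonicity of $U_t$. For every $p>0$, in measure,
$$U_t(p)\longrightarrow U_t^*(p):=\sqrt{g(t)^{2\alpha}+2J(t)p}-g(t)^\alpha. \tag{15}$$
The limit equals $\int e_y(p)\,\gamma_t^*(dy)$, where
$$\gamma_t^*(dy)=\sqrt{\frac{J(t)}{2\pi}}\;y^{-3/2}\exp\Big(-\frac{g(t)^{2\alpha}y}{2J(t)}\Big)dy.$$

By concavity, the derivatives in $p$ also converge in measure for $p>0$. They converge at $p=0$ too, because $U_t'(0)=J_t^N/\kappa_t$. These derivatives are the Laplace transforms of $y\gamma_t(dy)$. Hence $y\gamma_t\to y\gamma_t^*$ weakly, in measure. This is Theorem 1.2. $\square$

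### 4.3 Convergence of the historical measure

Let $\chi$ be bounded and continuous on $[t_1,t_2]\times[0,\infty)$. The compensator of $\int\chi\,d\rho^N$ is
$$\int_{t_1}^{t_2}\kappa_t\int\chi(t,y)\,y\,\gamma_t(dy)\,dt.$$
Its integrand converges in measure, and is bounded by $\|\chi\|_\infty J^N_t$. By (14), the compensator converges in probability to
$$\int_{t_1}^{t_2}g(t)^\alpha\int\chi(t,y)\,y\,\gamma_t^*(dy)\,dt.$$
Up to the first failure of (7), the martingale part has bracket at most $\|\chi\|_\infty^2N^{-\beta/2}\int J^N$. It therefore tends to zero. This completes the proof of Theorem 1.1. $\square$

## 5 Proof of Theorem 1.3

Set $\sigma=(1-\alpha)(2\alpha-1)$. We measure masses in units of $\ell$ and time in units of $N^{-\sigma}$. In these units, sol particles $x$ and $y$ merge at rate $(xy)^\alpha/n$, and a particle $y$ is absorbed at rate $\kappa y^\alpha$.

Let $T_N=(\log N)^2$ and $I_t=[t-T_NN^{-\sigma},t]$. The window $I_t$ has length $T_N$ in the new units.

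### 5.1 Uniform convergence on a window

**Lemma 5.1.** *For every $p>0$, $\sup_{t'\in I_t}|U_{t'}(p)-U_t^*(p)|\to0$ in measure.*

*Proof of Lemma 5.1:* By (15) and monotonicity in $p$, it suffices to prove the following. For $\chi\in C_c^\infty(0,\infty)$, the oscillation of $Z=\int\chi(p)U(p)\,dp$ over $I_t$ tends to zero in measure.

Apply Proposition 3.1 on an interval slightly larger than $[t_1,t_2]$. Stop the process when (7) fails or $\int D$ reaches a large constant $R$.

In the new time units, the first term of (4) gives $Z$ the drift
$$-\frac12\int\chi(p)\,p^{1-\alpha}\,Tf(p/\ell)\,dp.$$
By (9), its absolute value is at most $C\ell^{-\theta}D^{1/2}$.

Rescaled masses are at most $N^{2\alpha-1}$. So the drift from the second term of (4), and the bracket rate from absorptions, are both at most
$$\frac C{n^2}{\sum}'y^{3\alpha}(1\wedge y)\le\frac CnN^{(2\alpha-1)^2}U'(0)\le CN^{-\sigma}\Phi.$$
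By (5), a merger of masses $x\le y$ changes $Z$ by at most $Cx/n$. The bracket rate from mergers is thus at most $CU'(0)^2/n\le C\Phi^2/n$.

By (6), the absolute drift and the bracket rate are therefore at most $CN^{-c}(1+D)$, for some $c>0$. Doob's inequality and Fubini's theorem give, for the stopped process,
$$\mathbb E\int_{t_1}^{t_2}\operatorname*{osc}_{I_t}Z\;dt\le C_R\big(T_NN^{-c}\big)^{1/2}\longrightarrow0.$$
Now let $R\to\infty$. $\square$

Every subsequence has a further subsequence along which, for almost every $t$, the convergence in Lemma 5.1 holds in probability for all rational $p$. It is enough to prove that, for such a subsequence and such a $t$, the limit in Theorem 1.3 holds in probability.

Fix them, and index the window by $s\in[0,T_N]$. Write
$$J=J(t),\qquad\kappa=g(t)^\alpha,\qquad\gamma^*=\gamma_t^*,\qquad\lambda_*=\frac{\kappa^2}{2J}\in(0,\infty].$$
The measure $e_y(1)\gamma_s(dy)$ has Laplace transform $U_s(p+1)-U_s(p)$. Hence, in probability,
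$$\sup_s|\kappa_s-\kappa|\to0,\qquad\sup_s\Big|\int h\,d\gamma_s-\int h\,d\gamma^*\Big|\to0, \tag{16}$$
whenever $h(y)/(1\wedge y)$ is bounded and almost everywhere continuous.

Each argument below uses (16) for finitely many $h$. We stop the process when one of these approximations fails, or when (7) fails. The probability of this tends to zero.

Since $\log n=\alpha(2\alpha-1)\log N$, we must show that the largest rescaled sol mass at time $T_N$, divided by $\log n$, tends to $1/\lambda_*$.

### 5.2 The upper bound

**Lemma 5.2.** *Let $0<\lambda<\lambda_*$ and $0<\delta\le1/4$. With probability tending to one, no sol mass exceeds $(1+\delta)\lambda^{-1}\log n$ at any time $s\in[\log n,T_N]$.*

*Proof of Lemma 5.2:* Define $c>0$ by $5c=\sqrt{\kappa^2-2J\lambda}$, so that
$$\int(e^{\lambda x}-1)\,\gamma^*(dx)=\kappa-5c.$$
For a large constant $R$, set
$$w(y)=y^\alpha e^{\lambda y}\min\{(y/R-1)_+,1\},\qquad Q_s=\min\{e^s,n^{5/6}\}.$$
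For $j\in\{1,3/2\}$, put
$$w_j=w\wedge Q_s^{\,j},\qquad W_j=\frac1n{\sum}'w_j(y),\qquad W_j^+=\frac1n{\sum}'y^\alpha w_j(y)\ge R^\alpha W_j.$$

**Step 1: the drift of $W_j$.** Absorption contributes $-\kappa_sW_j^+\le-(\kappa-c)W_j^+$. The growth of $Q_s$ contributes at most $\frac32W_j$. A merger of masses $x\le y$ adds at most $\Delta/n$, where $\Delta=w_j(x+y)-w_j(y)$. There are three cases.

- Suppose $y\le2R$. Then $\Delta\le CR^\alpha xe^{\lambda(x+y)}1_{\{y>R/2\}}$. By (16) and $\lambda<\lambda_*$, these mergers contribute at most $c/4$ when $R$ is large.

- Suppose $x\le2R<y$. Then $\Delta\le w_j(y)\big((1+x/R)e^{\lambda x}-1\big)$. By (16), these mergers contribute at most $(\kappa-4c)W_j^+$ when $R$ is large.

- Suppose $2R<x\le y$. Then $\Delta=0$ unless $w(y)<Q_s^{\,j}$. In that case,
$$x^\alpha\Delta\le w(y)\min\Big\{2w(x),\frac{x^\alpha Q_s^{\,j}}{w(x)}\Big\}\le2w_j(y)w_1(x).$$
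The last inequality is clear if $w(x)\le Q_s$. Otherwise it follows from $x^\alpha\le w(x)^{1/3}$, which holds for large $R$. These mergers contribute at most $2W_1W_j^+$.

Take $R$ so large that also $cR^\alpha\ge5/2$ and $W_j(0)\le\gamma_0(R,\infty)\le c/4$. As long as $W_1\le c/2$, the drift of $W_j$ is then at most
$$-cW_j^+-W_j+c/4. \tag{17}$$

**Step 2: $W_1$ stays small.** Stop when $W_1>c/2$. By (17), $\mathbb E\int W_1^+ds\le CT_N$. By Step 1, the expected sum of the positive jumps of $W_1$ is then at most $CT_N$. Since $W_1\ge0$, the same bound holds for its negative jumps.

Each jump has size at most $2n^{-1/6}$. So the martingale part $\mathcal M$ of $W_1$ has expected bracket at most $CT_Nn^{-1/6}$, which tends to zero. By (17),
$$W_1\le c/4+2\sup|\mathcal M|.$$
Hence, with probability tending to one, this stopping does not occur.

**Step 3: conclusion.** By (17), the stopped process $W_{3/2}(s)+c(T_N-s)/4$ is a non-negative supermartingale. It reaches $n^\delta$ with probability at most $CT_Nn^{-\delta}$.

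For $s\ge\log n$ we have $Q_s^{3/2}=n^{5/4}$. At such a time, a single sol mass above $(1+\delta)\lambda^{-1}\log n$ would give $W_{3/2}\ge n^\delta$. $\square$

### 5.3 The lower bound

**Lemma 5.3.** *Suppose $J>0$. Let $\lambda>\lambda_*$ and $0<\delta<1$. With probability tending to one, some sol mass exceeds $y_0=(1-\delta)\lambda^{-1}\log n$ at time $T_N$.*

*Proof of Lemma 5.3:* Let $A$ be a large constant, chosen in Step 2. Since $\lambda>\lambda_*$, we can find $R\ge4/\lambda$ such that
$$\int_0^R(e^{\lambda x}-1)\,\gamma^*(dx)-\kappa-\gamma^*(R,\infty)>A.$$
Set
$$s_0=\frac{4\lambda^\alpha(\log n)^{1-\alpha}}{(1-\alpha)A}.$$
We work on the final interval of length $s_0$, and relabel it $[0,s_0]$.

**Step 1: many particles cross $y_0$.** At time $0$, mark the sol particles with mass in $(R,2R]$. By (16), their number $n_0$ is at least a constant times $n$.

A marked particle keeps its mark when it merges with a particle of mass at most $R$. It loses the mark in any other merger. If a merger of the first kind takes its mass above $y_0$, we record a *success* and remove the mark.

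Let $Z$ be the sum of $e^{\lambda y}$ over the marked particles, and let $\zeta=\log(Z/(2n_0))$. Then
$$\zeta_0\ge3,\qquad\zeta\le\lambda y_0\le\log n.$$
Apart from the removals at successes, the drift of $Z$ is at least $A\sum y^\alpha e^{\lambda y}$, the sum being over marked particles. Those with $\lambda y\le\zeta$ carry at most half of $Z$. So this drift is at least $\frac A2(\zeta/\lambda)^\alpha Z$ while $\zeta\ge0$.

Stop when $\zeta<1$ or when $n^{\delta/2}$ successes have occurred. Until then, each jump changes $Z$ by a fraction at most $Cn^{-\delta}$. The absolute values of these fractions, weighted by their rates and leaving out the removals, add up to at most $Cy_0^\alpha$.

It follows that the bracket of the corresponding martingale part of $\zeta$, and the second order term in its drift, are $O(n^{-\delta}\log n)$ in total. The removals lower $\zeta$ by $O(n^{-\delta/2})$ in total. So, with probability tending to one, up to the stopping time,
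$$\zeta_s\ge2+\frac A{2\lambda^\alpha}\int_0^s\zeta_r^\alpha\,dr.$$
This rules out $\zeta<1$. If it held up to time $s_0$, it would give $\zeta_{s_0}^{1-\alpha}\ge2(\log n)^{1-\alpha}$, which is impossible. Hence at least $n^{\delta/2}$ successes occur.

**Step 2: one of them survives.** Let $V_s$ be the number of sol masses above $y_0$. Each success raises $V$ by one.

By Lemma 5.2, we may stop if a sol mass exceeds $C_0\log n$, where $C_0$ does not depend on $A$. By (16), we may also assume $\gamma_s(y_0,\infty)\le1$. Then $V$ drops by one at rate at most $aV$, where $a=2(C_0\log n)^\alpha$. Choose $A$ so large that $as_0\le\frac\delta4\log n$.

Put $\pi_s=\frac12e^{-a(s_0-s)}\ge\frac12n^{-\delta/4}$, and consider
$$(1-\pi_s)^{V_s}\prod_r(1-\pi_r)^{-1},$$
where the product is over the upward jump times $r\le s$ of $V$. Upward jumps leave this process unchanged. Since $\pi'=a\pi$, its decrease between jumps compensates for the downward jumps of $V$. It is thus a non-negative supermartingale, starting at most at $1$.

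If there are $n^{\delta/2}$ successes and $V_{s_0}=0$, its final value is at least $\exp(\frac12n^{\delta/4})$. By Markov's inequality, this event has probability tending to zero. $\square$

Letting $\lambda\to\lambda_*$ and $\delta\to0$ in Lemmas 5.2 and 5.3 proves Theorem 1.3. When $J=0$, Lemma 5.2 alone suffices. $\square$

## 6 Appendix

### 6.1 Proof of Lemma 2.1

We use the following result of Jeon [9], also contained in [12, Theorem 1.4]. Suppose $K(i,j)/j\to0$ as $j\to\infty$, for each $i$. Then the laws of $c^N$ are tight in Skorokhod space, for the product topology on concentrations. Moreover, every limit law is carried by solutions of Smoluchowski's equation.

It remains to check uniqueness. This uses the product form of $K$; positive definiteness gives a related uniqueness criterion in [2].

Let $c$ and $\tilde c$ be solutions with the same initial value. If $k$ is a sum of masses present initially, then $c_k$ and $\tilde c_k$ are positive for $t>0$. Otherwise both vanish identically. Set
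$$z_k=\sqrt{c_k\tilde c_k},\qquad a=\sum_k k^\alpha c_k,\qquad\tilde a=\sum_k k^\alpha\tilde c_k,\qquad b=\sum_k k^\alpha z_k.$$
The inequality between arithmetic and geometric means gives, for $t>0$,
$$\dot z_k\ge\frac12\sum_{i+j=k}(ij)^\alpha z_iz_j-\frac12k^\alpha z_k(a+\tilde a).$$

Now sum $\dot c_k+\dot{\tilde c}_k-2\dot z_k$ over $k\le R$, integrate in time, and let $R\to\infty$. Since $a,\tilde a,b\le1$, dominated convergence gives
$$\sum_k\big(\sqrt{c_k(t)}-\sqrt{\tilde c_k(t)}\big)^2\le-\frac12\int_0^t\big((a-b)^2+(\tilde a-b)^2\big)\,dt'\le0.$$
Hence $c=\tilde c$. $\square$

### 6.2 Proof of Lemma 3.2

By conjugation we may take $\xi\ge0$. By Stirling's formula, $m(s)\sim(-s)^{\alpha-1}$ as $\xi\to\infty$, uniformly for small $\theta\ge0$. Also, $m$ has no zero or pole in this strip. Hence
$$|m(s)|\asymp(1+\xi)^{\alpha-1},\qquad\arg m(s)\to(1-\alpha)\pi/2. \tag{18}$$

The product formula for $\Gamma$ gives
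$$\arg m(s)=\arctan\frac\xi{1+\theta}-\arctan\frac\xi{1-\alpha+\theta}+\sum_{j\ge0}\Big(\arctan\frac\xi{j+\alpha-\theta}-\arctan\frac\xi{j+1-\theta}\Big).$$
Equivalently,
$$\arg m(s)=\Big(\int_{P}-\int_{P'}\Big)\frac{\xi\,da}{a^2+\xi^2},$$
where
$$P=\bigcup_{j\ge1}[j+\alpha-\theta,\;j+1-\theta],\qquad P'=[1-\alpha+\theta,\;\alpha-\theta]\cup[1-\theta,\;1+\theta].$$
In particular, $\arg m(s)<\pi/2$.

The set $P$ lies above $a_*=5/4$, and $P'$ lies below it. Since $a^2/(a^2+\xi^2)$ is non-decreasing in $a$,
$$\arg m(s)\ge\frac{a_*^2\,\xi}{a_*^2+\xi^2}\Big(\int_P-\int_{P'}\Big)\frac{da}{a^2}=\frac{a_*^2\,\xi}{a_*^2+\xi^2}\big(d(\alpha)+O(\theta)\big).$$
Here $d(\alpha)>0$, because $\alpha<\alpha_0$. Together with (18) and compactness, this gives, uniformly for small $\theta$,
$$\operatorname{Re}m(s)\ge c(1+\xi)^{\alpha-1},\qquad\xi\operatorname{Im}m(s)\ge c\,\xi^2(1+\xi)^{\alpha-2}.$$
The lemma follows from $\operatorname{Re}(\bar s\,m)=\theta\operatorname{Re}m+\xi\operatorname{Im}m$ and $\theta\ge\theta^2$. $\square$

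## References

[1] D. Aldous. Emergence of the giant component in special Marcus–Lushnikov processes. *Random Structures Algorithms* 12 (1998).

[2] L. Andreis, W. König, H. Langhammer, R. I. A. Patterson. Spatial particle processes with coagulation: Gibbs-measure approach, gelation and Smoluchowski equation. arXiv:2401.06668.

[3] P. Erdős, A. Rényi. On the evolution of random graphs. *Publ. Math. Inst. Hungar. Acad. Sci.* 5 (1960).

[4] M. Escobedo, S. Mischler, B. Perthame. Gelation in coagulation and fragmentation models. *Comm. Math. Phys.* 231 (2002).

[5] M. Escobedo, J. J. L. Velázquez. Classical non mass preserving solutions of coagulation equations. arXiv:1009.2859.

[6] N. Fournier, Ph. Laurençot. Marcus–Lushnikov processes, Smoluchowski's and Flory's models. *Stochastic Process. Appl.* 119 (2009).

[7] E. M. Hendriks, M. H. Ernst, R. M. Ziff. Coagulation equations with gelation. *J. Stat. Phys.* 31 (1983).

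[8] S. Jacquot. A historical law of large numbers for the Marcus–Lushnikov process. arXiv:0907.5305.

[9] I. Jeon. Existence of gelling solutions for coagulation-fragmentation equations. *Comm. Math. Phys.* 194 (1998).

[10] G. Menon, R. L. Pego. Approach to self-similarity in Smoluchowski's coagulation equations. *Comm. Pure Appl. Math.* 57 (2004).

[11] J. R. Norris. Smoluchowski's coagulation equation: uniqueness, nonuniqueness and a hydrodynamic limit for the stochastic coalescent. *Ann. Appl. Probab.* 9 (1999).

[12] F. Rezakhanlou. Gelation for Marcus–Lushnikov process. *Ann. Probab.* 41 (2013).
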